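\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title{\textbf{The Curse of Dimensionality in Hamilton-Jacobi Reachability: Linear Differential Games are PSPACE-Hard to Approximate Within Any Constant Factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reachable set of a linear system with one decision maker can be bounded from inside and outside at a cost that is polynomial in the number of states. Safety analysis usually involves a second player, the disturbance, and much work has sought equally scalable methods for that case. We prove that no such method can have bounded conservatism unless $\mathrm{P}=\mathrm{PSPACE}$. The result holds for a fixed bank of harmonic oscillators with one scalar control, one scalar disturbance, unit horizon, no state constraints, and an ellipsoidal terminal set. For every constant $K$, it is PSPACE-complete to distinguish terminal sets whose backwards reachable set is empty from those whose backwards reachable set survives a disturbance $K$ times larger. In the latter case the original disturbance shrinks the disturbance-free reachable set by at most a fraction $1/K$. Unless the polynomial hierarchy collapses, unlimited offline computation does not help: neither efficiently checkable certificates nor feedback controllers of polynomial size can always come within a constant factor of the optimal disturbance margin. The proof treats the costate of the game as a martingale and makes it carry out an interactive proof.
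\end{abstract}

\section{Introduction}
An aircraft landing in gusts, a car merging among human drivers, and a robot sharing its workspace must each finish a task against an input that they do not choose. \emph{For a model with many states, can we compute from where success is guaranteed?} The object in question is the backwards reachable set. It consists of the states from which some feedback strategy leads to a terminal set $\X$, whatever the disturbance does.

Hamilton-Jacobi (HJ) reachability describes this set through the value function of a differential game \cite{ES,MBT}. Solving the associated equation on a grid takes time exponential in the number of states. For linear systems without a disturbance, this cost can be avoided. Liu, Manzie and Dower \cite{LMD} construct quadratic supersolutions and subsolutions of the HJ equation in polynomial time, and obtain inner and outer ellipsoids that touch the exact reachable set. Their analysis covers the single-player case of the game in \cite{MBT}.

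With two players, linear dynamics and convex constraints still give convex reachable sets, which Pontryagin's alternating integral describes exactly \cite{Pon}. It is therefore natural to hope for efficient approximations with guaranteed accuracy. Methods have been built on ellipsoids \cite{KV}, zonotopes \cite{YO}, and Hopf's formula \cite{CDOY}. For more general dynamics there are methods based on polynomial certificates \cite{XFZ} and neural networks \cite{BT}.

The lower bounds known to us do not settle whether this hope is justified. Exponential lower bounds concern nonlinear models given by an oracle \cite{CT} or pursuit among obstacles \cite{RT}. Hardness results for exact linear reachability \cite{FOPSW,DP} depend on arbitrarily fine precision. Zonotope containment \cite{KA} and verification of control invariance \cite{VH} are coNP-complete, and related norm maximisation problems are NP-hard to approximate within any constant \cite{Bri}. These last problems involve a single exchange of moves, in which the controller's reply is a convex program, so they leave room for small near-optimal controllers. PSPACE-hardness is known for combinatorial games against nature \cite{Pap}, also in approximate form \cite{CFLS}.

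In this paper, we consider the bank of undamped oscillators
\begin{equation}
\ddot q_j=-j^2q_j+u+(-1)^jd,\qquad j=1,\ldots,n/2,\qquad |u|\le 1,\quad |d|\le\rho,
\label{eq:plant}
\end{equation}
on the time interval $[0,1]$. The only free datum is a terminal ellipsoid in $\R^n$, with semi-axes between $1/n$ and $n$. Let $\G_\rho$ be the backwards reachable set. Our main result, Theorem~\ref{thm:main}, is that for every fixed integer $K\ge2$ it is PSPACE-complete to decide which of
\[
\text{(I)}\quad \G_1=\emptyset,\qquad\qquad\text{(II)}\quad 0\in\G_K
\]
holds, given that one does. In case (II) we have $(1-1/K)\G_0\subseteq\G_1\subseteq\G_0$, where $\G_0$ is the set approximated in \cite{LMD}. Thus it is intractable even to tell whether a disturbance removes the whole reachable set or at most one per cent of its extent. Because the hardness is for PSPACE, it limits certificates and controllers as well as algorithms (Corollaries~\ref{cor:alg} and~\ref{cor:ctrl}).

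The main difficulty is to obtain an arbitrarily large gap when all sets are convex and symmetric. We express the value of the game as an optimisation over martingales and let the martingale act as the prover in an interactive proof. A prover content with a fraction $1/K$ of the reward may avoid committing to a message in most rounds, and symmetry allows it to use negative probabilities. We deal with the first issue through a version of the protocol of \cite{LFKN,Sha,She} in which false claims never expire. For the second, we convert each commitment into an event disjoint from the earlier ones, so that every commitment adds to the control effort. Several tools are borrowed. Encoding the whole history in every round comes from \cite{CFLS}, tables of local marginals from \cite{SA}, and decoding by conditioning and plurality from \cite{RaT,IKW}.

Section~\ref{sec:bg} collects the background. Section~\ref{sec:zono} proves hardness for a discrete game over zonotopes. Section~\ref{sec:lti} transfers it to \eqref{eq:plant} and draws the consequences. Two standard arguments are deferred to the Appendix.

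\section*{Notation}
\begin{itemize}
\item We write $[L]\doteq\{1,\ldots,L\}$, and $\one_A$ is the indicator of $A$.
\item The support function of a compact set $D$ is $h_D(p)\doteq\max_{z\in D}\iprod{p}{z}$.
\item The zonotope with generators $a_i$ is $\sum_i[-a_i,a_i]$. Its support function is $\sum_i|\iprod{p}{a_i}|$.
\item A martingale is a sequence of finitely valued random vectors with $\E[p_{t+1}\mid p_1,\ldots,p_t]=p_t$.
\item The distance between two bit strings of equal length is the fraction of positions where they differ.
\item The integer $K\ge2$ is fixed. Constants, including degrees of polynomial bounds, may depend on $K$.
\end{itemize}

\section{Background Theory}
\label{sec:bg}
\subsection{Two-Player Reachability Analysis}
Take $x\doteq(jq_j,\dot q_j)_{j=1}^{n/2}\in\R^n$ as the state of \eqref{eq:plant}, and let $A$ be the resulting skew-symmetric system matrix. Then
\begin{equation}
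x(1)=\exp(A)x(0)+\int_0^1\big(e(1-s)u(s)+e(1-s+\pi)d(s)\big)\,ds,\qquad e(\tau)\doteq(\sin j\tau,\cos j\tau)_{j=1}^{n/2}.
\label{eq:voc}
\end{equation}
The terminal set is $\X\doteq\{x\mid\|x\|_\X\le1\}$, where $\|x\|_\X^2\doteq\iprod{x}{X_e^{-1}x}$ and $X_e$ is symmetric positive definite. An \emph{instance} is such a matrix $X_e$ with rational entries and eigenvalues in $[n^{-2},n^2]$.

\begin{definition}
A strategy is a map $\alpha$ from measurable signals $d:[0,1]\to[-\rho,\rho]$ to measurable signals $u:[0,1]\to[-1,1]$ such that, for every $s$, signals that agree a.e.\ on $[0,s]$ have images that agree a.e.\ on $[0,s]$. The backwards reachable set $\G_\rho$ consists of the initial states for which some strategy gives $x(1)\in\X$ for all $d$. The disturbance margin is $\sup\{\rho\mid\G_\rho\neq\emptyset\}$.
\end{definition}

The sets $\G_\rho$ decrease with $\rho$. Each lies between the strict and non-strict zero sublevel sets of the value $\inf_\alpha\sup_d\|x(1)\|_\X^2-1$, which is the quantity computed in HJ reachability \cite{ES,MBT}.

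\subsection{Games over Zonotopes}
A \emph{zonotope game} is a list of zonotopes $D_1,U_1,\ldots,D_L,U_L\subset\R^N$. Its value from $z\in\R^N$ at disturbance amplitude $\rho$ is
\[
V_\rho(z)\doteq\max_{d_1\in\rho D_1}\ \min_{u_1\in U_1}\cdots\max_{d_L\in\rho D_L}\ \min_{u_L\in U_L}\Big\|z+\sum_{t=1}^L(d_t+u_t)\Big\|_2 .
\]
The next lemma is a dual form of Pontryagin's construction \cite{Pon}. Martingale formulas of this kind are familiar from games with incomplete information \cite{AM,CR}. A proof is in the Appendix.

\begin{lemma}
\label{lem:dual}
With the maximum taken over martingales $p_1,\ldots,p_L$ in the Euclidean unit ball,
\begin{equation}
V_\rho(z)=\max\ \E\Big[\iprod{p_1}{z}+\sum_{t=1}^L\big(\rho\,h_{D_t}(p_t)-h_{U_t}(p_t)\big)\Big].
\label{eq:dual}
\end{equation}
The disturbance has an optimal strategy that gives every generator the coefficient $\rho$ or $-\rho$.
\end{lemma}

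\begin{remark}
Restricting \eqref{eq:dual} to constant martingales gives Hopf's formula. Let $N=L=2$, $D_1=[-1,1]\times\{0\}$, $U_1=D_2=\{0\}\times[-1,1]$, and $U_2=\{0\}$. At $z=0$ and $\rho=1$, Hopf's formula gives $1$. The value is $\sqrt2$, attained by $p_1=(1,0)/\sqrt2$ and $p_2=(1,\pm1)/\sqrt2$. Disturbance moves reward the martingale for having settled a coordinate, while control moves charge it for settling one too early. We use the first effect to extract messages from a prover and the second to generate random challenges.
\end{remark}

\subsection{Results from Complexity Theory}
We use three known facts. First, deciding the truth of a quantified Boolean formula $\Phi$ with a 3-CNF matrix is PSPACE-complete \cite{SM}. Second, there are binary linear codes $\Enc$ for all message lengths, constructible in polynomial time, whose distinct codewords have distance at least an absolute constant $\delta_0>0$ \cite{Jus}. The third is the existence of probabilistically checkable proofs of proximity.

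\begin{theorem}[\cite{BGHSV,DR}]
\label{thm:pcpp}
For all $\delta,\eta>0$ there are a constant $q$ and a polynomial-time algorithm with the following property. Given a Boolean circuit with input string $y$, the algorithm outputs a list of tests, each a predicate of at most $q$ bits of $y$ and of an auxiliary string $\pi$, such that:
\begin{enumerate}[(a)]
\item if the circuit accepts $y$, then for some $\pi$ all tests are satisfied;
\item if $y$ has distance more than $\delta$ from every accepted input, then for every $\pi$ at most a fraction $\eta$ of the tests are satisfied.
\end{enumerate}
\end{theorem}

\section{Approximating Games over Zonotopes}
\label{sec:zono}
Fix a formula $\Phi$ with $\nu\ge1$ variables and length $|\Phi|$. We will build a game in which a martingale can collect a large reward exactly when $\Phi$ is true. Set
\begin{equation}
r\doteq\nu(\nu+1),\qquad k\doteq48K^2,\qquad L\doteq4kr+1,\qquad\eta\doteq\frac1{4k},
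\label{eq:par}
\end{equation}
and let $\F$ be the field of characteristic two with $12L|\Phi|\le|\F|<24L|\Phi|$. In this section, ``polynomial'' means polynomial in $|\Phi|$.

\subsection{A Protocol in which False Claims Persist}
A \emph{transcript} of length $t\in[L]$ is a list $\theta=(M_1,\omega_1,\ldots,\omega_{t-1},M_t)$ of messages $M_s$ of polynomial length and challenges $\omega_s\in\F$. Its prefix ending with $M_s$ is denoted by $\theta_s$. The point of the next lemma is that the bound $r$ in (b) is much smaller than the number of rounds.

\begin{lemma}
\label{lem:protocol}
There is a set of \emph{valid} transcripts, closed under prefixes and recognisable in polynomial time, with the following properties.
\begin{enumerate}[(a)]
\item If $\Phi$ is true, then each $M_t$ can be chosen as a function of $\omega_1,\ldots,\omega_{t-1}$ so that the transcript is valid for all challenges.
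\item If $\Phi$ is false, then each valid $\theta$ can be assigned a set $\Omega(\theta)\subseteq\F$ with $|\Omega(\theta)|\ge|\F|/2$, in such a way that every valid transcript has at most $r$ indices $s$ with $\omega_s\in\Omega(\theta_s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start from the arithmetisation of \cite{Sha,She}. Let $f_0:\F^\nu\to\F$ be the usual polynomial of degree at most $3|\Phi|$ that agrees with the matrix of $\Phi$ on Boolean points. For a coordinate $i$, let $f|_0$ and $f|_1$ denote $f$ with $X_i$ set to $0$ and to $1$. Consider the operations
\[
\forall_if\doteq f|_0f|_1,\qquad\exists_if\doteq1-(1-f|_0)(1-f|_1),\qquad\mathrm{Lin}_if\doteq(1-X_i)f|_0+X_if|_1 .
\]
Apply the quantifiers of $\Phi$ from the innermost outwards, preceding each with $\mathrm{Lin}_1,\ldots,\mathrm{Lin}_\nu$. This gives polynomials $f_0,\ldots,f_r$ of degree at most $3|\Phi|$, and $f_r$ is the constant truth value of $\Phi$. For $j\in[r]$,
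\begin{equation}
f_j(X)=\mathrm{Op}_j\big(X,f_{j-1}(X^{j,0}),f_{j-1}(X^{j,1})\big),
\label{eq:op}
\end{equation}
where $\mathrm{Op}_j$ is one of the three expressions above and $X^{j,b}$ is $X$ with the relevant coordinate replaced by $b$.

Fix distinct nodes $\zeta_{s,b}\in\F$ for $s\in[L]$ and $b\in\{0,1\}$. Define polynomial curves $\gamma_{t,j}:\F\to\F^\nu$ by induction on $t$. Put $\gamma_{t,r}\doteq0$ and $\gamma_{1,j}\doteq0$. For $t>1$ and $j\in[r]$, let $\gamma_{t,j-1}$ be the Lagrange interpolant, of degree less than $2L$, satisfying
\[
\gamma_{t,j-1}(\zeta_{s,b})=\gamma_{s,j}(\omega_s)^{j,b}\qquad\text{for \emph{all} }s<t\text{ and }b\in\{0,1\}.
\]
The curves of round $t$ depend only on $\omega_1,\ldots,\omega_{t-1}$. A message $M_t$ is a list $g_{t,0},\ldots,g_{t,r}$ of univariate polynomials of degree at most $6L|\Phi|$. A transcript is valid if, for each of its rounds $t$, we have $g_{t,0}=f_0\circ\gamma_{t,0}$, $g_{t,r}=1$, and
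\begin{equation}
g_{s,j}(\omega_s)=\mathrm{Op}_j\big(\gamma_{s,j}(\omega_s),\,g_{t,j-1}(\zeta_{s,0}),\,g_{t,j-1}(\zeta_{s,1})\big)\qquad\text{for all }s<t,\ j\in[r].
\label{eq:valid}
\end{equation}
These conditions can be checked in polynomial time and pass to prefixes.

\underline{Assertion \emph{(a)}}. Take $g_{t,j}=f_j\circ\gamma_{t,j}$ and use \eqref{eq:op}.

\underline{Assertion \emph{(b)}}. In a valid transcript, let $j(s)$ be the least $j$ with $g_{s,j}\neq f_j\circ\gamma_{s,j}$. It exists because $f_r=0$, it lies in $[r]$, and it depends only on $\theta_s$. Let $\Omega(\theta_s)$ be the set of points of $\F$ at which these two polynomials differ. They agree at no more than $6L|\Phi|\le|\F|/2$ points. If $\omega_s\in\Omega(\theta_s)$, then comparing \eqref{eq:op} with \eqref{eq:valid} shows that $g_{t,j(s)-1}\neq f_{j(s)-1}\circ\gamma_{t,j(s)-1}$ for every $t>s$. Hence $j(t)<j(s)$ for every $t>s$. The values $j(s)$ strictly decrease along such indices $s$, so there are at most $r$ of them.
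\end{proof}

\subsection{Local Views of a Transcript}
Write transcripts and field elements as distinct bit strings of a common polynomial length, and let $\ell$ be the length of their encodings. For $s<t$, consider a circuit that accepts exactly the strings
\begin{equation}
\big(\Enc(\theta_s),\Enc(\omega_s),\Enc(\theta)\big),\qquad\theta\text{ valid of length }t\text{ with }s\text{-th challenge }\omega_s.
\label{eq:triple}
\end{equation}
It can be built in polynomial time because the code is linear. Apply Theorem~\ref{thm:pcpp} to it, with $\delta=\delta_0/12$ and $\eta$ as in \eqref{eq:par}.

We introduce three kinds of \emph{variables}: bits $y_t[1],\ldots,y_t[\ell]$ for each $t$, one $\F$-valued variable $w_t$ for each $t$, and the auxiliary bits $\pi_{s,t}$ for each $s<t$. The \emph{$(s,t)$-tests} are the tests for \eqref{eq:triple}, applied to the input $(y_s,\Enc(w_s),y_t)$ and the string $\pi_{s,t}$. An \emph{assignment} $\xi$ gives a value to every variable.

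Fix a constant $\kappa$ with $(1-\delta_0/4)^\kappa\le\eta$. A \emph{sample} consists of a subset $S\subseteq[L]$ of size $k$, positions $i_1,\ldots,i_\kappa\in[\ell]$, and one $(s,t)$-test $T_{s,t}$ for each pair $s<t$ in $S$. All choices are uniform and independent. For $t\in S$, the \emph{view} $Y_t$ is the set of the following variables:
\begin{itemize}
\item $y_s[i_1],\ldots,y_s[i_\kappa]$, for $s\in S$ with $s\le t$;
\item $w_s$ and the variables read by $T_{s,t}$, for $s\in S$ with $s<t$.
\end{itemize}
An assignment \emph{passes} $Y_t$ if it satisfies these tests $T_{s,t}$. Note that $w_t\notin Y_t$.

Suppose that $\Phi$ is false. If $\xi(y_t)$ has distance less than $\delta_0/2$ from $\Enc(\theta)$ for a valid $\theta$ of length $t$, then $\theta$ is unique and we put $\Omega_t(\xi)\doteq\Omega(\theta)$. Otherwise we put $\Omega_t(\xi)\doteq\F$.

\begin{definition}
\label{def:collide}
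Given assignments $\xi_1,\ldots,\xi_L$ and a sample, an index $t\in S$ \emph{collides} if $\xi_t$ passes $Y_t$ and there is an $s\in S$, $s<t$, such that
\begin{equation}
\xi_s\text{ and }\xi_t\text{ agree on }y_s[i_1],\ldots,y_s[i_\kappa],\qquad\text{and}\qquad\xi_t(w_s)\in\Omega_s(\xi_s).
\label{eq:collide}
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:collide}
Let $\Phi$ be false. For any fixed assignments $\xi_1,\ldots,\xi_L$ and any $t\in[L]$, the probability that $t$ collides, conditional on $t\in S$, is at most $1/2$.
\end{lemma}
\begin{proof}
Fix $s<t$ and condition on $s,t\in S$. We bound the probability that $\xi_t$ satisfies $T_{s,t}$ and \eqref{eq:collide} holds.

If $(\xi_t(y_s),\Enc(\xi_t(w_s)),\xi_t(y_t))$ has distance more than $\delta$ from every string \eqref{eq:triple}, this probability is at most $\eta$. Otherwise, each of its three blocks is within $3\delta=\delta_0/4$ of the corresponding block of some string \eqref{eq:triple}. Then $\xi_t(w_s)=\omega_s$, and $\theta$ is determined by $\xi_t(y_t)$, so it does not depend on $s$. Two cases remain.

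\underline{Case \emph{i)}}. The distance between $\xi_s(y_s)$ and $\xi_t(y_s)$ is at least $\delta_0/4$. They then agree on the sampled positions with probability at most $\eta$.

\underline{Case \emph{ii)}}. That distance is less than $\delta_0/4$. Then $\Omega_s(\xi_s)=\Omega(\theta_s)$, so \eqref{eq:collide} requires $\omega_s\in\Omega(\theta_s)$. By Lemma~\ref{lem:protocol}, this holds for at most $r$ values of $s$.

Given $t\in S$, each other index lies in $S$ with probability $(k-1)/(L-1)$. A union bound over $s$ gives at most $k\eta+kr/(L-1)=1/2$.
\end{proof}

\subsection{Construction of the Game}
Let $\Delta\doteq k^4(\kappa+q+2)$, which is a constant. The assignments form a vector space over the two-element field, and its additive characters take the values $\pm1$. The state space of the game is the span of the real functions of an assignment that depend on at most $\Delta$ variables. The characters depending on at most $\Delta$ variables form a basis. Declaring this basis orthonormal identifies the space with $\R^N$, where $N$ is polynomial.

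Let $p\in\R^N$. For a set $B$ of assignments defined by at most $\Delta$ variables, write $p(B)\doteq\iprod{p}{\one_B}$. A \emph{cell} of a set $Q$ of variables is the set of assignments with prescribed values on $Q$. For $|Q|\le\Delta$, the \emph{table} $p[Q]$ is the vector of the numbers $p(B)$ over all cells $B$ of $Q$. Its entries may be negative. If $Q\subseteq Q'$, then each entry of $p[Q]$ is the sum of the corresponding entries of $p[Q']$, so $\|p[Q]\|_1\le\|p[Q']\|_1$.

Consider the following experiment. Draw a sample, called the main sample, with set $S$ and views $Y_t$. Independently, for every $t\in[L]$, draw independent sets $Y_t^1,\ldots,Y_t^{k^2-1}$, each with the law of $Y_t$ conditional on $t\in S$, and a uniform $j_t\in\{0,\ldots,k^2-1\}$. Put
\[
Q_t\doteq Y_t^1\cup\cdots\cup Y_t^{j_t},\qquad Z\doteq\bigcup_{t\in S}\big(Y_t\cup Y_t^1\cup\cdots\cup Y_t^{k^2-1}\cup\{w_t\}\big).
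\]
A view has at most $k(\kappa+q+1)$ variables, so $|Z|\le\Delta$ and $|Q_t|<\Delta$. For $t\in S$, with $B$ ranging over the cells of $Q_t\cup Y_t$, define
\begin{equation}
\Pi_t(p)\doteq\sum_{B\text{ not passing }Y_t}|p(B)|+\sum_B\sum_{\omega\in\F}\Big|p(B\cap\{w_t=\omega\})-\frac{p(B)}{|\F|}\Big|.
\label{eq:pen}
\end{equation}
The first sum penalises failed tests, and the second penalises any bias in the next challenge. Let $\chi$ be a uniformly random character of the variables in $Q_t$. Averaging over the experiment, define the reward, penalty and cost
\[
R_t(p)\doteq\E|\iprod{p}{\chi}|,\qquad P_t(p)\doteq\E[\Pi_t(p)\mid t\in S],\qquad C(p)\doteq\E\|p[Z]\|_1 .
\]
Each expectation involves a constant number of draws from ranges of polynomial size, and each table has at most $|\F|^\Delta$ entries. Hence each of these functions has the form $\sum_i|\iprod{p}{a_i}|$, with rational vectors $a_i$ of polynomially bounded total length that can be listed in polynomial time. We may therefore define zonotopes by
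\begin{equation}
h_{D_t}\doteq\frac{8N}{L}R_t,\qquad h_{U_t}\doteq\frac{48NK^2}{L}P_t\quad(t<L),\qquad h_{U_L}\doteq\frac{48NK^2}{L}P_L+4NC.
\label{eq:game}
\end{equation}

\subsection{Analysis of the Game}
We first show that a large entry of a signed table cannot break up under refinement without increasing the potential $\psi(v)\doteq\|v\|_1-\|v\|_2\ge0$.

\begin{lemma}
\label{lem:refine}
Let $v=p[Q]$ and $v'=p[Q']$ with $Q\subseteq Q'$. Let $B$ be a cell of $Q$, and let $\lambda$ be the sum of the absolute values of the entries of $v'$ inside $B$, omitting one largest. Then
\[
|p(B)|\,\lambda\le2\|v'\|_1\big(\psi(v')-\psi(v)\big).
\]
\end{lemma}
\begin{proof}
For each cell of $Q$, add the absolute values of the entries of $v'$ inside it, and call the resulting vector $m$. The squares of the entries of $v'$ inside any cell sum to at most the square of its entry of $m$. Inside $B$ they sum to at most $m_B(m_B-\lambda)$. Since $m_B\ge|p(B)|$,
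\[
|p(B)|\,\lambda\le\|m\|_2^2-\|v'\|_2^2\le2\|v'\|_1\big(\|m\|_2-\|v'\|_2\big).
\]
Moreover, $m\ge|v|$ entrywise, so $\|m\|_2\le\|v\|_2+\big\|m-|v|\big\|_1=\|v\|_2+\|v'\|_1-\|v\|_1$. Substituting this bound gives the claim.
\end{proof}

The next lemma is the central estimate.

\begin{lemma}
\label{lem:sound}
Let $\Phi$ be false and let $p_1,\ldots,p_L$ be any martingale in $\R^N$. Put
\[
\bar R\doteq\frac1L\sum_t\E R_t(p_t),\qquad\bar P\doteq\frac1L\sum_t\E P_t(p_t),\qquad c\doteq\E C(p_L).
\]
Then $K\bar R\le c/2+6K^2\bar P$.
\end{lemma}
\begin{proof}
Run the experiment independently of the martingale. For random quantities $W_t$ defined when $t\in S$, write
\[
\Av[W_t]\doteq\frac1L\sum_{t=1}^L\E[W_t\mid t\in S]=\frac1k\,\E\sum_{t\in S}W_t .
\]
Thus $\bar P=\Av[\Pi_t(p_t)]$. If the sets $Z_t\subseteq Z$ depend only on the experiment, then Jensen's inequality gives
\begin{equation}
\Av\big[\|p_t[Z_t]\|_1\big]\le\Av\big[\|p_L[Z_t]\|_1\big]\le c.
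\label{eq:mass}
\end{equation}

\underline{Step 1: decoding}. All ties below are broken by a fixed rule. For every $t\in[L]$, let $A_t$ be a cell of $Q_t$ that maximises $|p_t(\cdot)|$. Write $p_t(A_t)=\sigma_t\mu_t$, with $\mu_t\ge0$ and $\sigma_t\in\{-1,1\}$, and put $\bar\mu\doteq\Av[\mu_t]$. By Parseval's identity, the mean of $\iprod{p_t}{\chi}^2$ over the characters of $Q_t$ is $\|p_t[Q_t]\|_2^2\le\mu_t\|p_t[Q_t]\|_1$. The Cauchy-Schwarz inequality and \eqref{eq:mass} give
\begin{equation}
\bar R\le\sqrt{c\bar\mu}.
\label{eq:Rmu}
\end{equation}
Define an assignment $\xi_t$ by giving each variable $\mathsf v$ a value $b$ that maximises $|p_t(A_t\cap\{\mathsf v=b\})|$. The objects $A_t,\sigma_t,\mu_t,\xi_t$ depend only on $p_t$ and $Q_t$. In particular, they are jointly independent of the main sample.

For $t\in S$, let $A_t'$ be a cell of $Q_t\cup Y_t$ inside $A_t$ that maximises $|p_t(\cdot)|$. Let $\lambda_t$ be the sum of $|p_t(\cdot)|$ over the other such cells. Call $t$ \emph{split} if $\lambda_t\ge\mu_t/4$. If $t$ is not split, then
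\begin{equation}
\sigma_tp_t(A_t')\ge\tfrac34\mu_t,\qquad A_t'=\{\xi\mid\xi=\xi_t\text{ on }Q_t\cup Y_t\}.
\label{eq:top}
\end{equation}
The inequality holds because the entries inside $A_t$ sum to $\sigma_t\mu_t$. For the equality, take $\mathsf v\in Q_t\cup Y_t$. The number $|p_t(A_t\cap\{\mathsf v=b\})|$ is at least $\mu_t-\lambda_t$ when $b$ is the value of $\mathsf v$ on $A_t'$, and at most $\lambda_t<\mu_t-\lambda_t$ for any other $b$.

An index $t\in S$ that is not split is called \emph{failed} if $\xi_t$ does not pass $Y_t$, \emph{colliding} if it collides in the sense of Definition~\ref{def:collide}, and \emph{kept} otherwise. We bound the contribution of each of the four classes to $\bar\mu$.

\underline{Step 2: split indices}. Let $I_t\doteq\psi(p_t[Q_t\cup Y_t])-\psi(p_t[Q_t])$. By Lemma~\ref{lem:refine}, $I_t\ge0$, and a split index satisfies $\mu_t^2\le4\mu_t\lambda_t\le8\|p_t[Q_t\cup Y_t]\|_1I_t$. Conditional on $t\in S$, the sets $Q_t$ and $Q_t\cup Y_t$ are unions of $j_t$ and $j_t+1$ independent views with the same law. The average of $I_t$ over $j_t$ therefore telescopes. Since $0\le\psi\le\|\cdot\|_1$, applying \eqref{eq:mass} to the union of all $k^2$ views gives $\Av[I_t]\le c/k^2$. By the Cauchy-Schwarz inequality and \eqref{eq:mass},
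\begin{equation}
\Av[\mu_t\one_{\rm split}]\le\sqrt{8c\cdot c/k^2}\le3c/k.
\label{eq:split}
\end{equation}

\underline{Step 3: failed and colliding indices}. If $t$ is failed, then by \eqref{eq:top} the cell $A_t'$ contributes at least $\frac34\mu_t$ to the first sum in \eqref{eq:pen}. For colliding indices, condition on the martingale and on $Q_1,\ldots,Q_L$. This fixes all $\mu_s$ and $\xi_s$ and leaves the law of the main sample unchanged, so Lemma~\ref{lem:collide} applies. Hence
\begin{equation}
\Av[\mu_t\one_{\rm failed}]\le\tfrac43\Av[\Pi_t(p_t)\one_{\rm failed}],\qquad\Av[\mu_t\one_{\rm colliding}]\le\bar\mu/2.
\label{eq:failcoll}
\end{equation}

\underline{Step 4: kept indices}. For a kept index define
\[
B_t\doteq A_t'\cap\{w_t\in\Omega_t(\xi_t)\}.
\]
Since $|\Omega_t(\xi_t)|\ge|\F|/2$, \eqref{eq:top} and the second sum in \eqref{eq:pen} give $\sigma_tp_t(B_t)\ge\frac38\mu_t-\Pi_t(p_t)$.

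The sets $B_t$ are pairwise disjoint. Indeed, suppose that $s<t$ are kept and $\xi\in B_s\cap B_t$. The variables $y_s[i_1],\ldots,y_s[i_\kappa]$ belong to both views, so $\xi_s$ and $\xi_t$ agree on them by \eqref{eq:top}. Also $w_s\in Y_t$, so $\xi_t(w_s)=\xi(w_s)\in\Omega_s(\xi_s)$. Then $t$ collides, which is a contradiction.

Each $B_t$ is a union of cells of $Z$, so disjointness gives $\sum_{t\text{ kept}}\sigma_tp_L(B_t)\le\|p_L[Z]\|_1$. Now fix the outcome of the experiment. Whether $t$ is kept, the sign $\sigma_t$, and the set $B_t$ are all determined by $p_1,\ldots,p_t$, because a collision refers only to earlier indices. By the martingale property, we may replace $p_L$ by $p_t$ in the expectation of the $t$-th term. Therefore
\[
c\ge k\,\Av[\sigma_tp_t(B_t)\one_{\rm kept}]\ge k\,\Av\big[(\tfrac38\mu_t-\Pi_t(p_t))\one_{\rm kept}\big],
\]
that is,
\begin{equation}
\Av[\mu_t\one_{\rm kept}]\le\tfrac83\big(c/k+\Av[\Pi_t(p_t)\one_{\rm kept}]\big).
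\label{eq:kept}
\end{equation}

\underline{Step 5: conclusion}. Adding \eqref{eq:split}--\eqref{eq:kept} gives $\bar\mu\le\bar\mu/2+\frac{17}{3}c/k+\frac83\bar P$, so $\bar\mu\le12c/k+6\bar P$. By \eqref{eq:Rmu} and $k=48K^2$,
\[
K\bar R\le K\sqrt{c\bar\mu}\le c/4+K^2\bar\mu\le c/2+6K^2\bar P.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:zono}
The game \eqref{eq:game} can be constructed from $\Phi$ in polynomial time, with rational generators of polynomially bounded total length. Moreover:
\begin{enumerate}[(a)]
\item if $\Phi$ is true, then $V_1(z)\ge4$ for all $z\in\R^N$;
\item if $\Phi$ is false, then $V_K(0)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The claims about the construction were established before \eqref{eq:game}.

\underline{Assertion \emph{(a)}}. Draw $\omega$ uniformly from $\F^L$, and let $\theta$ be the valid transcript of length $L$ given by Lemma~\ref{lem:protocol}(a). Let $\xi^\omega$ assign $\Enc(\theta_t)$ to $y_t$ and $\omega_t$ to $w_t$. To $\pi_{s,t}$ let it assign a string, chosen as a function of $\theta_t$, that satisfies all $(s,t)$-tests. Define a martingale by
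\[
\iprod{p_t}{f}\doteq\E[f(\xi^\omega)\mid\omega_1,\ldots,\omega_{t-1}],\qquad f\in\R^N.
\]
Its coordinates lie in $[-1,1]$, so $\|p_t\|_2\le\sqrt N$. Every variable that can occur in $Q_t\cup Y_t$ is determined by $\omega_1,\ldots,\omega_{t-1}$, so $R_t(p_t)=1$. All tests are satisfied and $\omega_t$ is independent of the earlier challenges, so $P_t(p_t)=0$. Every table of $p_L$ is a probability vector, so $C(p_L)=1$. Apply Lemma~\ref{lem:dual} to $\pm p_t/\sqrt N$, with the sign that makes the term involving $z$ non-negative. This gives $V_1(z)\ge(8N-4N)/\sqrt N\ge4$.

\underline{Assertion \emph{(b)}}. At $z=0$ and $\rho=K$, the expectation in \eqref{eq:dual} equals $8N(K\bar R-6K^2\bar P-c/2)$. By Lemma~\ref{lem:sound}, it is non-positive for every martingale.
\end{proof}

\section{Approximate Reachability for Linear Differential Games}
\label{sec:lti}
\subsection{Hardness for a Bank of Oscillators}
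We now play the zonotope game with the two scalar inputs of \eqref{eq:plant}. List the generators of $D_1,U_1,\ldots,D_L,U_L$, in that order, as $a_1,\ldots,a_J$. Divide $[0,1]$ into $J$ equal \emph{slots}, and give slot $i$ to the player who owns $a_i$. For signals $u$ and $d$, let $c_i$ be the mean of the owner's signal over slot $i$.

\begin{lemma}
\label{lem:embed}
One can compute, in time polynomial in $|\Phi|$, an even $n\ge6K$ and a rational matrix $\Gamma\in\R^{N\times n}$ of operator norm at most $n-1$, such that every solution of \eqref{eq:plant} with $\rho\le K$ satisfies
\begin{equation}
\Big\|\Gamma x(1)-\Gamma\exp(A)x(0)-\sum_{i=1}^Jc_ia_i\Big\|_2\le\frac12.
\label{eq:embed}
\end{equation}
\end{lemma}
\begin{proof}
Define a step function $\beta:[0,2\pi]\to\R^N$ as follows. For $s$ in slot $i$, put $\beta(1-s)=Ja_i$ if the controller owns the slot, and $\beta(1-s+\pi)=Ja_i$ if the disturbance owns it. Put $\beta=-\sum_ia_i$ on $(1,2)$, and $\beta=0$ elsewhere. Then $\beta$ has mean zero, and
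\[
\int_0^1\big(\beta(1-s)u(s)+\beta(1-s+\pi)d(s)\big)\,ds=\sum_ic_ia_i .
\]
The supremum and total variation of $\beta$ are bounded by a polynomial $b$ in $|\Phi|$. Its $j$-th Fourier coefficients thus have norm $O(b/j)$, and its Fourier sum of order $n/2$ is within $O(b/\sqrt n)$ of $\beta$ in $L^2$. That sum has no constant term, so it is a matrix times $e(\tau)$. The entries of this matrix are explicit trigonometric sums, and its Frobenius norm is $O(b)$ for every $n$. Taking $n$ polynomially large and rounding the entries, we obtain a rational $\Gamma$ of norm at most $n-1$ with
\[
\int_0^{2\pi}\|\Gamma e(\tau)-\beta(\tau)\|_2\,d\tau\le\frac1{2K}.
\]
Now \eqref{eq:embed} follows from \eqref{eq:voc}.
\end{proof}

\begin{theorem}
\label{thm:main}
Fix an integer $K\ge2$ and consider the system \eqref{eq:plant}, together with the alternatives
\[
\mathrm{(I)}\quad\G_1=\emptyset,\qquad\qquad\mathrm{(II)}\quad0\in\G_K .
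\]
\begin{enumerate}[(a)]
\item There is a polynomial-time map from quantified Boolean formulas to instances that takes true formulas to case \textup{(I)} and false formulas to case \textup{(II)}.
\item The two cases can be distinguished in polynomial space. Hence distinguishing them is PSPACE-complete.
\item In case \textup{(II)}, $(1-1/K)\G_0\subseteq\G_1\subseteq\G_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
\underline{Assertion \emph{(a)}}. With $n$ and $\Gamma$ from Lemma~\ref{lem:embed}, let $X_e^{-1}\doteq\Gamma^T\Gamma+n^{-2}\mathbb I$. Its eigenvalues lie in $[n^{-2},n^2]$, so $X_e$ is an instance.

Let $\Phi$ be false, $x(0)=0$, and $\rho=K$. The means of $d$ over the slots of $D_t$ define a point of $KD_t$. The controller answers with an optimal move of the zonotope game, by holding the corresponding coefficients on the slots of $U_t$. It applies zero on the other slots. This is a strategy, and it gives $\sum_ic_ia_i=0$ by Theorem~\ref{thm:zono}(b). Thus $\|\Gamma x(1)\|_2\le1/2$. Bessel's inequality applied to \eqref{eq:voc} gives $\|x(1)\|_2^2\le\pi(1+K^2)\le n^2/4$. Hence $\|x(1)\|_\X^2\le1/2$, and (II) holds.

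Let $\Phi$ be true and $\rho=1$. Fix any initial state and any strategy $\alpha$, and put $z\doteq\Gamma\exp(A)x(0)$. We build $d$ slot by slot, taking $d=0$ on the controller's slots. When the slots of $D_t$ begin, the part of $d$ already built determines the means of $\alpha(d)$ on all earlier slots. These define moves in $U_1,\ldots,U_{t-1}$. On the slots of $D_t$, let $d$ hold the coefficients $\pm1$ of an optimal reply in the zonotope game started at $z$. By Theorem~\ref{thm:zono}(a) and \eqref{eq:embed},
\begin{equation}
\|x(1)\|_\X\ge\|\Gamma x(1)\|_2\ge7/2.
\label{eq:miss}
\end{equation}
So (I) holds.

\underline{Assertion \emph{(b)}}. This is a time discretisation followed by a search of the game tree. The details are in the Appendix.

\underline{Assertion \emph{(c)}}. Let $u_0$ steer $x\in\G_0$ into $\X$ without disturbance, and let $\alpha$ witness $0\in\G_K$. From $(1-1/K)x$, use the strategy $d\mapsto(1-1/K)u_0+\alpha(Kd)/K$. The final state is a convex combination of two points of $\X$.
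\end{proof}

\begin{remark}
Both winning strategies in assertion (a) use only information from completed slots, so the result does not depend on which player is given the instantaneous advantage. By homogeneity, case (II) also says that a unit disturbance can be rejected from the origin with the control bound and the terminal set both reduced by the factor $K$. The hardness is therefore not caused by finely balanced constraints.
\end{remark}

\subsection{Consequences for Algorithms, Certificates and Controllers}
A set $\widehat\G$ with $\G_K\subseteq\widehat\G\subseteq\G_1$ is an under-approximation of $\G_1$ whose conservatism is no worse than overestimating the disturbance by the factor $K$. It is equally an over-approximation of $\G_K$ of the same quality.

\begin{corollary}
\label{cor:alg}
Fix any integer $K\ge2$.
\begin{enumerate}[(a)]
\item Unless $\mathrm P=\mathrm{PSPACE}$, no polynomial-time algorithm returns, for every instance, a set $\widehat\G$ with $\G_K\subseteq\widehat\G\subseteq\G_1$ in a representation that allows membership of the origin to be tested in polynomial time. Nor can the disturbance margin be approximated within any constant factor in polynomial time.
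\item Unless $\mathrm{NP}=\mathrm{PSPACE}$, there is no sound system of certificates for $\G_1\neq\emptyset$, of polynomial length and checkable in polynomial time, that covers every instance with $0\in\G_K$. The same holds for certificates of $0\notin\G_K$ that cover every instance with $\G_1=\emptyset$.
\end{enumerate}
\end{corollary}
\begin{proof}
The origin belongs to $\widehat\G$ in case (II) and not in case (I). The margin is at least $K$ in case (II) and at most $1$ in case (I), and $K$ is arbitrary. Either algorithm would therefore decide quantified Boolean formulas by Theorem~\ref{thm:main}(a). The certificates in (b) would place the false formulas, or the true ones, in NP. Both languages are PSPACE-complete.
\end{proof}

\begin{remark}
Assertion (b) puts no limit on the time spent finding a certificate. It applies to any class of supersolutions or subsolutions whose members have polynomial size and whose defining inequalities can be verified in polynomial time. Similarly, suppose that a formula of Hopf type separated (I) from (II), using a fixed number of nested maxima and minima of a polynomial-time function over polynomially many bits. Then PSPACE would lie in the polynomial hierarchy.
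\end{remark}

Finally, one might give up certificates and ask only for a good controller, found by arbitrarily long training. A \emph{digital controller} consists of integers $m$ and $b$ and a Boolean circuit. At each time $i/m$, the state and the integral of $d$ up to that time are measured, each coordinate as some multiple of $2^{-b}$ within $2^{-b}$ of its true value. From $i$ and all measurements so far, the circuit computes a dyadic control in $[-1,1]$, which is held until time $(i+1)/m$. The \emph{size} is $m+b$ plus the size of the circuit. This model includes neural networks and online optimisation routines run in finite precision for a bounded number of steps. The controller \emph{succeeds} if it steers $x(0)=0$ into $\X$ for all $|d|\le1$ and all admissible measurements.

\begin{corollary}
\label{cor:ctrl}
Suppose that, for some $K$, every instance with $0\in\G_K$ has a successful digital controller of size polynomial in the length of the instance. Then $\mathrm{PSPACE}=\Sigma_2^p$, and the polynomial hierarchy collapses.
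\end{corollary}
\begin{proof}
Consider the instance built from $\Phi$. Call $d$ a \emph{trial disturbance} if it is constant on each slot, with values in $\{-1,0,1\}$. Given a digital controller of polynomial size and a trial disturbance, the closed loop can be simulated in polynomial time. Indeed, the state at each sampling time is an explicit trigonometric sum in the past inputs, and a fixed procedure computes admissible measurements from those inputs alone. Compute $\|x(1)\|_\X$ to within $1/2$, and accept if the result is at most $2$.

If $\Phi$ is false, then by hypothesis some controller of polynomial size is accepted on all trial disturbances. If $\Phi$ is true, any simulated controller is a causal map on trial disturbances. The construction leading to \eqref{eq:miss} uses only such disturbances, so it yields one that is rejected. Thus $\Phi$ is false if and only if there exists a controller of polynomial size that is accepted for all trial disturbances. This is a $\Sigma_2^p$ condition.
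\end{proof}

\section{Conclusion}
Adding one scalar disturbance to a linear reachability problem with ellipsoidal constraints makes it PSPACE-complete, even when any constant loss in the disturbance amplitude is allowed. Under standard complexity assumptions, polynomial-time schemes such as that of \cite{LMD} therefore have no two-player extension with bounded conservatism. The same obstruction applies to short certificates and to small controllers.

These are worst-case statements, and they do not prevent good performance on structured classes of systems. The exponent of our reduction grows with $K$, so we do not obtain hardness for factors that grow as a power of $n$. The best factor attainable in polynomial time, as a function of the number of states, is not determined here.

\section*{Appendix}
\noindent\textbf{Proof of Lemma~\ref{lem:dual}: }
Let $V^t$ be the value function after round $t$, so that $V^L=\|\cdot\|_2$ and $V^0=V_\rho$. Let $H_t\doteq\rho h_{D_t}-h_{U_t}$. On the unit ball, put $\phi_L\doteq0$ and let $\phi_{t-1}$ be the concave envelope of $H_t+\phi_t$. The convex hull of a compact set is compact. Applying this to truncated hypographs shows inductively that each $\phi_{t-1}$ is bounded and upper semicontinuous, and that each of its values is attained by a finite convex combination of values of $H_t+\phi_t$.

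We claim that $V^t(z)=\max_{\|p\|_2\le1}(\iprod{p}{z}+\phi_t(p))$. This is clear for $t=L$. If it holds for $t$, then the minimax theorem and $U_t=-U_t$ give
\[
\min_{u\in U_t}V^t(z+u)=\max_{\|p\|_2\le1}\big(\iprod{p}{z}-h_{U_t}(p)+\phi_t(p)\big).
\]
This function is convex in $z$, so the disturbance has an optimal move with all coefficients $\pm\rho$. Maximising over that move gives $V^{t-1}(z)=\max_p(\iprod{p}{z}+H_t(p)+\phi_t(p))$. Passing to the concave envelope does not change the maximum, which proves the claim.

For any martingale in the ball, Jensen's inequality gives $\E\phi_t(p_t)\ge\E(H_{t+1}+\phi_{t+1})(p_{t+1})$ for $t<L$. Summing shows that the expectation in \eqref{eq:dual} is at most $\E[\iprod{p_1}{z}+H_1(p_1)+\phi_1(p_1)]\le V^0(z)$. Equality holds if $p_1$ maximises the last expression and each $p_{t+1}$ is drawn from a convex combination attaining $\phi_t(p_t)$. \hfill\qedsymbol

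\vspace{0.4cm}
\noindent\textbf{Proof of Theorem~\ref{thm:main}(b): }
Let $v\doteq\inf_\alpha\sup_d\|x(1)\|_\X$ for $x(0)=0$ and $\rho=1$. In case (I), $v\ge1$. In case (II), the strategy $d\mapsto\alpha(Kd)/K$ shows that $v\le1/2$. It suffices to compute $v$ to within $1/5$.

In the norm $\|\cdot\|_\X$, both $e$ and its derivative are bounded by $n^3$. Freeze the two kernels in \eqref{eq:voc} on each of $m$ equal intervals. This changes $x(1)$ by $O(n^3/m)$, and the result depends only on the means $\bar d_i,\bar u_i$ over the intervals. Let $v_m$ be the value of the finite game with this final state and the order of moves $\bar d_1,\bar u_1,\ldots,\bar d_m,\bar u_m$.

The disturbance can play an optimal strategy for that game with a piecewise constant signal, so $v\ge v_m-O(n^3/m)$. The controller can apply each optimal reply $\bar u_i$ one interval late and omit the last. This changes the final state by $O(n^3/m)$, so $v\le v_m+O(n^3/m)$. Restricting all moves to multiples of $1/m$ costs a further $O(n^3/m)$. Take $m$ to be a large constant multiple of $n^3$. A depth-first search of the game tree, which has depth $2m$, with leaves evaluated to within $1/m$, then gives the required estimate in polynomial space. \hfill\qedsymbol

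\end{document}
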